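\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dimo}{\noindent\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Finiteness theorems for the regular genus via gem theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{regular genus} $\mathcal G$ extends the Heegaard genus to PL manifolds of every dimension, by means of the edge-colored graphs known as \emph{gems}. A bound on the Heegaard genus leaves infinitely many fundamental groups and arbitrarily large volume. We show that in higher dimension the regular genus behaves in the opposite way:
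\begin{itemize}
\item closed $4$-manifolds of bounded regular genus fall into finitely many classes up to connected sum with copies of $\Sp^2\times\Sp^2$, with no assumption on the fundamental group;
\item in every dimension $n\ge4$, a closed manifold $M$ with $\mathcal G(M)\ge1$ has simplicial volume at most $8(\mathcal G(M)-1)$, and its fundamental group lies in a finite set depending only on $n$ and $\mathcal G(M)$.
\end{itemize}
In particular, no function of the trisection genus bounds the regular genus.
\end{abstract}

\section{Introduction}

The \emph{regular genus} $\mathcal G(M)$ of a closed PL $n$-manifold was introduced by Gagliardi \cite{Gagliardi}. It is the least genus of a surface in which a colored graph representing $M$ embeds in a prescribed way, and in dimension three it is the Heegaard genus. A main aim of gem theory is to classify manifolds by increasing regular genus. In dimension four this has been achieved only for very small values, and a basic question is how many manifolds can share the same value: see the surveys \cite{FGG} and \cite{CCG}.

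A second four-dimensional analogue of the Heegaard genus is the \emph{trisection genus} $g_T(M)$ of Gay and Kirby \cite{Gay-Kirby}. Casali and Cristofori \cite{CC} recently proved that
\begin{equation}\label{eq:CC}
g_T(M)\le \mathcal G(M)
\end{equation}
for every closed $4$-manifold, and it is natural to ask whether the two invariants are comparable.

The known lower bounds do not tell them apart. The regular genus bounds the rank of the fundamental group, and Basak and Casali \cite{Basak-Casali} obtained $\mathcal G(M)\ge 2\chi(M)+5\,rk(\pi_1(M))-4$ in dimension four. Such bounds count generators and handles. They leave room for infinitely many fundamental groups in a fixed genus, as happens with lens spaces in dimension three and with spun lens spaces in trisection genus three \cite{Meier}.

In this paper we show that the regular genus is far more restrictive. Two closed $4$-manifolds $M$ and $M'$ are called \emph{stably equivalent} if $M\#_k(\Sp^2\times\Sp^2)$ and $M'\#_k(\Sp^2\times\Sp^2)$ are PL-homeomorphic for some $k\ge0$.

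\begin{theorem}\label{thm:main}
For every $g$, the closed PL $4$-manifolds $M$, orientable or not, with $\mathcal G(M)\le g$ fall into finitely many stable equivalence classes.
\end{theorem}

Thus, up to stabilization, the classification by regular genus is a finite problem at each step. The proof rests on two linear estimates, which hold in every dimension greater than three.

\begin{theorem}\label{thm:estimates}
Let $n\ge4$ and $g\ge1$. Let $M$ be a closed PL $n$-manifold with $\mathcal G(M)\le g$, fundamental group $\pi$ and orientation character $w$.
\begin{itemize}
\item[(a)] Up to homotopy, $M$ is obtained from a pseudocomplex of dimension at most $n-2$, with at most $4^{n-1}g+1$ simplices, by attaching at most $g+1$ cells of dimension $n-1$ and two cells of dimension $n$.
\item[(b)] The image of the fundamental class of $M$ in $H_n(B\pi;\Z^w)$ is represented by an integral cycle of $\ell^1$-norm at most $8(g-1)$. In particular, the simplicial volume satisfies
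$$\|M\|\le 8(g-1).$$
\end{itemize}
\end{theorem}

By (a), only finitely many fundamental groups, and only finitely many Postnikov $(n-3)$-types, occur for given $n$ and $g$. The constant in (b) does not depend on the dimension. Both statements fail for $n=3$. We also obtain that (\ref{eq:CC}) has no converse.

\begin{corollary}\label{cor:no-converse}
For every $p\ge2$ there is a closed orientable $4$-manifold $M$ with $g_T(M)\le3$ and $\mathcal G(M)\ge\log_4p$.
\end{corollary}

The number of simplices of a gem is not bounded in terms of its genus, so finiteness cannot come from counting gems. We show instead that most simplices can be collapsed, and that most of them cancel in the fundamental cycle. The cancellation follows from a discrete Stokes formula on the embedding surface, combined with an Euler characteristic count in the spirit of the Milnor--Wood inequality \cite{Milnor,Wood}. Kreck's theorem \cite{Kreck} then converts these homotopical bounds into Theorem \ref{thm:main}.

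Stabilization can be dropped, at the topological level, for orientable manifolds with finite fundamental group (Corollary \ref{cor:finite}). We do not prove finiteness without stabilization in general: see Remark \ref{rem:limits}.

\medskip
The paper is organized as follows. Section \ref{s:gems} recalls the necessary gem theory. Section \ref{s:complexes} extracts complexes of bounded size from a gem, and Section \ref{s:class} estimates the fundamental class. Section \ref{s:stable} contains the proof of Theorem \ref{thm:main} and its consequences.

\section{Preliminaries on gems and regular genus}\label{s:gems}

All manifolds are PL, closed and connected. We refer to \cite{FGG} for the general facts recalled here.

An \emph{$(n+1)$-colored graph} $\G$ is a finite connected multigraph without loops whose edges are colored by $\Delta_n=\{0,\dots,n\}$, so that each vertex meets exactly one edge of each color. We denote its number of vertices by $2p$. For $T\subseteq\Delta_n$, the \emph{$T$-residues} are the components of the spanning subgraph $\G_T$ formed by the edges with colors in $T$, and $g_T$ is their number.

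The pseudocomplex $K=K(\G)$ has one $n$-simplex, with vertices colored by $\Delta_n$, for each vertex of $\G$. Each $c$-colored edge of $\G$ glues the two corresponding simplices along their facets opposite to the color $c$. A simplex of $K$ whose vertices have color set $S$ is called an \emph{$S$-face}. The $S$-faces correspond to the $(\Delta_n\setminus S)$-residues, so their number is $f_S=g_{\Delta_n\setminus S}$. We write $K_S$ for the subcomplex spanned by the vertices with colors in $S$.

The graph $\G$ is a \emph{gem} of $M$ if $|K|$ is PL-homeomorphic to $M$. In this case every residue with at most $n$ colors represents a sphere. For $n\ge3$, summing Euler characteristics over the residues with three colors $a,b,c$ gives
\begin{equation}\label{eq:planar}
g_{ab}+g_{bc}+g_{ac}-p=2g_{abc}.
\end{equation}
A gem is a \emph{crystallization} if $K$ has exactly one vertex $v_c$ of each color $c$.

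Let $\e$ be a cyclic permutation of $\Delta_n$. For each vertex $x$ of $\G$ take an $(n+1)$-gon $D_x$, called a \emph{tile}, with sides colored in the cyclic order $\e$. Whenever $x$ and $y$ are joined by a $c$-colored edge, glue the $c$-colored sides of $D_x$ and $D_y$, matching corresponding corners. The result is a closed connected surface $F$, and the dual graph of the tiling is the \emph{regular embedding} of $\G$ in $F$. The number $\rho_\e(\G)\ge0$ is defined by
\begin{equation}\label{eq:genus}
2-2\rho_\e(\G)=\chi(F)=\sum_{j\in\Z_{n+1}}g_{\e_j\e_{j+1}}+(1-n)p .
\end{equation}

\begin{definition}{\em
The \emph{regular genus} $\mathcal G(M)$ is the minimum of $\rho_\e(\G)$ over all gems $\G$ of $M$ and all cyclic permutations $\e$.}
\end{definition}

Any gem can be turned into a crystallization by cancelling $1$-dipoles. Cancelling a $1$-dipole of color $c$ lowers $p$ by one, lowers $g_{ab}$ by one if $c\notin\{a,b\}$, and leaves the other $g_{ab}$ unchanged. By (\ref{eq:genus}), it preserves $\rho_\e$.

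\medskip
\noindent\textbf{Standing assumptions.} From now on $n\ge4$, and $\G$ is a crystallization of $M$ with $\rho:=\rho_\e(\G)=\mathcal G(M)$. The colors are renamed so that $\e=(0,1,\dots,n)$, and they are read modulo $n+1$. Two colors are \emph{consecutive} if they differ by $\pm1$.

\medskip
The identity in the next proof is classical in gem theory. For its four-dimensional form, and its use in handle decompositions, see \cite{Casali-Malagoli} and \cite{CC-generalized}.

\begin{lemma}\label{lem:count}
Let $c$ be a color, and let $S$ be a non-empty set of colors containing none of $c-1$, $c$, $c+1$. Then
$$0\le f_{S\cup\{c\}}-f_S\le\rho .$$
In particular, $K$ has at most $\rho+1$ edges joining two given vertices of non-consecutive colors.
\end{lemma}

\dimo Put $a=c-1$ and $b=c+1$. Let $\rho'\ge0$ be the genus of the connected graph $\G_{\Delta_n\setminus\{c\}}$ for the induced cyclic order. Subtracting formula (\ref{eq:genus}) for $\G$ from the same formula for this graph, and using (\ref{eq:planar}), we get
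$$2(\rho-\rho')=g_{ab}-g_{ac}-g_{bc}+p=2(g_{ab}-g_{abc}).$$
Hence $g_{ab}-g_{abc}\le\rho$.

Choose $g_{ab}-g_{abc}$ edges of color $c$ which, added to $\G_{\{a,b\}}$, produce the same components as $\G_{\{a,b,c\}}$. The set $T=\Delta_n\setminus(S\cup\{c\})$ contains $a$ and $b$. So the same edges, added to $\G_T$, produce the same components as $\G_{T\cup\{c\}}$. Therefore
$$0\le g_T-g_{T\cup\{c\}}\le g_{ab}-g_{abc}\le\rho,$$
which is the claim. For the last statement, take $S$ to be a single color.\qed

\section{Bounded complexes arising from gems}\label{s:complexes}

We first find a spine of bounded size for the complement of a graph in $M$.

\begin{proposition}\label{prop:spine}
The subcomplex $K_{\{1,3,4,\dots,n\}}$ collapses onto a subcomplex $Z$ with at most $4^{n-1}\rho+1$ simplices. Up to homotopy, $M$ is obtained from $Z$ by attaching at most $\rho+1$ cells of dimension $n-1$ and two cells of dimension $n$.
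\end{proposition}

\dimo Let $\sigma$ be an $S$-face, with $\emptyset\ne S\subseteq\{3,\dots,n\}$. Call \emph{extensions} of $\sigma$ the $(S\cup\{1\})$-faces containing it, and let $m(\sigma)\ge1$ be their number. Each $(S\cup\{1\})$-face extends exactly one $S$-face. So Lemma \ref{lem:count}, with $c=1$, gives
\begin{equation}\label{eq:extensions}
\sum_{\sigma\ S\text{-face}}\big(m(\sigma)-1\big)\le\rho .
\end{equation}

Let $\Omega\subseteq K_{\{3,\dots,n\}}$ be the subcomplex generated by the faces with $m(\sigma)\ge2$. There are at most $2^{n-2}\rho$ such faces, so $\Omega$ has at most $4^{n-2}\rho$ simplices. Let $Z$ consist of $v_1$, the faces of $\Omega$, and all their extensions. This is a subcomplex, and by (\ref{eq:extensions}) its number of simplices is at most
$$1+2\cdot4^{n-2}\rho+2^{n-2}\rho\le 1+4^{n-1}\rho .$$

Every face $\sigma$ of $K_{\{3,\dots,n\}}$ outside $\Omega$ has a unique extension $\sigma^+$. We remove the pairs $(\sigma,\sigma^+)$ in order of decreasing dimension. Since $\Omega$ is a subcomplex, a face $\tau$ of $K_{\{3,\dots,n\}}$ properly containing $\sigma$ is also outside $\Omega$. Hence $\tau$ and $\tau^+$ have been removed when we reach $\sigma$, and $\sigma^+$ is the only remaining simplex properly containing $\sigma$. So each removal is an elementary collapse, and at the end we are left with $Z$.

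Finally, consider the function $|K|\to[0,1]$ which is linear on simplices, equals $1$ at $v_0$ and $v_2$, and equals $0$ at the other vertices. Its level set at $1/2$ splits $M$ into regular neighbourhoods of $K_{\{1,3,\dots,n\}}$ and of the graph $K_{\{0,2\}}$. By Lemma \ref{lem:count}, the second neighbourhood consists of two $0$-handles and at most $\rho+1$ $1$-handles. Turned upside down, these are $n$-handles and $(n-1)$-handles attached to the first one.\qed

In dimension four the bounds take a simple form.

\begin{corollary}\label{cor:torsion}
If $n=4$, then $b_2(M)\le\rho$ and $|\mathrm{Tors}\,H_1(M;\Z)|\le4^{\rho}$. Moreover, $|\chi(M)|$ is bounded in terms of $\rho$.
\end{corollary}

\dimo For each edge $e$ of $K_{\{3,4\}}$, use one of its $m(e)$ extensions to push $e$ into the graph $K_{\{1,3\}}\cup K_{\{1,4\}}$. By (\ref{eq:extensions}), $K_{\{1,3,4\}}$ is homotopy equivalent to this graph with at most $\rho$ two-cells attached along closed paths of length four. The remaining cells of $M$ have dimension three and four, so $b_2(M)\le\rho$.

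The boundary matrix $\partial_2$ has at most $\rho$ columns, each of $\ell^1$-norm at most $4$. Hence all its minors have absolute value at most $4^\rho$. The order of $\mathrm{Tors}\,H_1(M;\Z)$ divides any minor whose size equals the rank of $\partial_2$, and one such minor is non-zero. The bound on $\chi(M)$ follows from Proposition \ref{prop:spine}.\qed

Next we map the whole of $M$ to one of finitely many finite complexes. Let $\wt K$ be the universal cover of $K$, and let $\wt V_c$ be the set of its vertices of color $c$.

\begin{definition}{\em
A \emph{model} is a pair $(\pi,\wt X)$, where $\pi$ is a finitely presented group and $\wt X$ is a connected simplicial complex with vertices colored by $\Delta_n$, injectively on each simplex. The group $\pi$ is required to act freely on $\wt X$, preserving colors, with finitely many orbits of simplices. We write $X=\wt X/\pi$.}
\end{definition}

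\begin{proposition}\label{prop:models}
For given $n\ge4$ and $g$, there is a finite set of models with the following property. Whenever $\rho\le g$, there are a model $(\pi,\wt X)$ in the set, an isomorphism $\pi_1(M)\cong\pi$, and an equivariant color-preserving simplicial map $\wt f:\wt K\to\wt X$ which is bijective on vertices.
\end{proposition}

\dimo Let $\Lambda$ be the graph formed by the vertices of $K$ and by the edges joining non-consecutive colors. By Lemma \ref{lem:count}, there are finitely many possibilities for $\Lambda$.

Every other edge $e$ has colors $c,c+1$ for some $c$. It lies in an $n$-simplex, hence in a triangle $\tau_e$ with colors $c,c+1,c+3$. Since $n+1\ge5$, the color $c+3$ is consecutive neither to $c$ nor to $c+1$. So the other two edges of $\tau_e$ belong to $\Lambda$.

The union of $\Lambda$ and the triangles $\tau_e$ contains the $1$-skeleton of $K$ and collapses onto $\Lambda$. After this collapse, each remaining triangle of $K$ is attached along a closed path of length at most six in $\Lambda$. Thus $\Lambda$ is connected, $\pi_1(\Lambda)\to\pi_1(M)$ is onto, and its kernel $N$ is normally generated by closed paths of length at most six. There are finitely many sets of such paths, hence finitely many possibilities for the pair $(\Lambda,N)$.

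This pair determines the group $\pi=\pi_1(\Lambda)/N$ and the corresponding regular cover $\wt\Lambda$, which is the preimage of $\Lambda$ in $\wt K$. Let $\wt X$ have the same vertices as $\wt\Lambda$. Its simplices are the sets of vertices of distinct colors which are pairwise at distance at most two in $\wt\Lambda$. Then $(\pi,\wt X)$ is a model determined by $(\Lambda,N)$. The ends of any edge of $\wt K$ are at distance at most two in $\wt\Lambda$. Therefore the identity on vertices extends to the required map $\wt f$.\qed

We denote by $f:M\to X$ the quotient of $\wt f$. If $X\to B\pi$ classifies the cover $\wt X\to X$, then the composite $M\to X\to B\pi$ classifies the universal cover of $M$.

\section{Estimation of the fundamental class via gems}\label{s:class}

Proposition \ref{prop:models} does not yet bound the class $f_*[M]$, because arbitrarily many simplices of $K$ may have the same image. In this section we show that all but a few of them cancel.

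Let $\wt\G$ be the dual graph of $\wt K$. For a vertex $x$ of $\wt\G$, let $u_c(x)\in\wt V_c$ be the $c$-colored vertex of the corresponding simplex. The universal cover of $M$ is orientable. So there is a sign $\delta(x)=\pm1$ which is opposite on adjacent vertices of $\wt\G$ and satisfies $\delta(\gamma x)=w(\gamma)\delta(x)$ for $\gamma\in\pi$.

The group
$$A=\Z[\wt V_0\times\dots\times\wt V_n]\otimes_{\Z\pi}\Z^w$$
is free abelian, with one generator (defined up to sign) for each $\pi$-orbit. Let $\|\cdot\|_1$ be the associated $\ell^1$-norm. The chain group $C_n(X;\Z^w)$ is spanned by some of these generators. The class $f_*[M]$ is represented by the cycle
\begin{equation}\label{eq:z}
z=\sum_x\delta(x)\,u_0(x)\otimes u_1(x)\otimes\dots\otimes u_n(x)\in A,
\end{equation}
where $x$ runs over one lift of each vertex of $\G$.

\begin{proposition}\label{prop:norm}
Either $z=0$ or $\|z\|_1\le8(\rho-1)$.
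\end{proposition}

\subsection*{Walls on the embedding surface}

For each color $c$, the \emph{wall} $W_c\subset F$ is the graph formed by the $c$-colored sides of the tiles. Its vertices are the corners of types $(c-1,c)$ and $(c,c+1)$. We shall use two facts:
\begin{itemize}
\item[-] $W_c$ and $W_{c'}$ are disjoint if $c\neq c'$ are not consecutive;
\item[-] $F\setminus W_c$ is connected, because $\G_{\Delta_n\setminus\{c\}}$ is.
\end{itemize}
Let $W_c^*$ be the union of the components of $W_c$ which are not trees. Then $\chi(W_c^*)\le0$.

Let $\wt F$ be the tiled surface built in the same way from $\wt\G$. A bicolored cycle of $\G$ is a small loop around a face of codimension two, so it lifts to a closed cycle. Hence $\wt F\to F$ is a regular covering with group $\pi$. We denote the preimages of $W_c$ and $W_c^*$ by $\wt W_c$ and $\wt W_c^*$. We orient $\wt F$ so that the sides of $D_x$ appear in the counterclockwise order $0,1,\dots,n$ exactly when $\delta(x)=1$. An element $\gamma\in\pi$ multiplies this orientation by $w(\gamma)$.

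Crossing a side of color different from $c$ does not change $u_c$. So $u_c$ may be regarded as a locally constant function on $\wt F\setminus\wt W_c$. A tree component of $\wt W_c$ has a disk neighbourhood which it does not disconnect. Therefore
\begin{equation}\label{eq:extend}
u_c\text{ extends to a locally constant equivariant function }\wt F\setminus\wt W_c^*\to\wt V_c .
\end{equation}

Let $C$ be an oriented closed curve in $\wt F$ which is transverse to $\wt W_0\cup\wt W_1$ and avoids its vertices. We set
$$I(C)=\sum_{y\in C\cap\wt W_1}u_0(y)\otimes\big(u_1^+(y)-u_1^-(y)\big)\in\Z[\wt V_0\times\wt V_1],$$
where $u_1^-(y)$ and $u_1^+(y)$ are the values of $u_1$ on $C$ just before and just after $y$. The definition extends additively to unions of curves. For a corner $q$ of type $(0,1)$ in $\wt F$, put
$$\omega(q)=\sum_{x\,:\,q\in D_x}\delta(x)\,u_0(x)\otimes u_1(x).$$
The following is a discrete Stokes formula for $u_0\,du_1$.

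\begin{lemma}\label{lem:stokes}
Let $R\subset\wt F$ be a compact subsurface whose boundary is transverse to $\wt W_0\cup\wt W_1$ and avoids its vertices. Then
$$I(\partial R)=\sum_q\omega(q),$$
where $q$ runs over the corners of type $(0,1)$ lying in $R$.
\end{lemma}

\dimo Remove from $R$ a small disk $B_q$ around each vertex $q$ of $\wt W_1$ lying in $R$. The remaining surface meets $\wt W_1$ in disjoint arcs. Along each arc $u_0$ is constant, and $u_1$ is constant on either side of it. So the two ends of the arc contribute opposite terms to the value of $I$ on the boundary of the remaining surface. Hence $I(\partial R)=\sum_qI(\partial B_q)$.

If $q$ has type $(1,2)$, then $u_0$ is constant on $B_q$, and the sum defining $I(\partial B_q)$ telescopes to zero.

If $q$ has type $(0,1)$, then the circle $\partial B_q$ crosses sides of colors $0$ and $1$ alternately. At each side of color $1$ it passes from a tile with $\delta=-1$ to a tile with $\delta=1$, and these two tiles have the same value of $u_0$. Thus $I(\partial B_q)=\omega(q)$.\qed

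\noindent\emph{Proof of Proposition \ref{prop:norm}.}
Every tile has exactly one corner of type $(0,1)$, and such a corner lies on no wall $W_c$ with $2\le c\le n$. So we may group the terms of (\ref{eq:z}) as
\begin{equation}\label{eq:corners}
z=\sum_q\omega(q)\otimes u_2(q)\otimes\dots\otimes u_n(q),
\end{equation}
where $q$ runs over one lift of each corner of type $(0,1)$ of $F$. Each summand, as an element of $A$, is independent of the chosen lift.

\medskip
\noindent\emph{Step 1: cutting the surface.}
Since $n\ge4$, the colors $2$ and $n$ are not consecutive, so $W_2^*$ and $W_n^*$ are disjoint. Let $P$ be the complement in $F$ of thin disjoint open regular neighbourhoods of these two graphs. Accordingly, write $\partial P=\partial_2P\sqcup\partial_nP$. Then $\partial_2P$ misses $W_0$ and $\partial_nP$ misses $W_1$. We may assume that $\partial P$ is transverse to all walls and avoids their vertices. Moreover,
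\begin{equation}\label{eq:chiP}
\chi(P)=\chi(F)-\chi(W_2^*)-\chi(W_n^*)\ge2-2\rho .
\end{equation}

The graph $J=W_3\cup\dots\cup W_{n-1}$ misses $W_0\cup W_1$. Take a thin regular neighbourhood of $J\cap P$ in $P$. Its frontier $\Phi$ in $P$ consists of disjoint circles and properly embedded arcs, all missing $W_0\cup W_1$. Call an arc of $\Phi$ \emph{mixed} if it joins $\partial_2P$ to $\partial_nP$. Call \emph{regions} the closures of the components of the complement of this neighbourhood in $P$. Every corner of type $(0,1)$ lies in the interior of a region, and every mixed arc lies in the boundary of exactly one region.

Let $R$ be a region and let $\wt R$ be a component of its preimage in $\wt F$. By (\ref{eq:extend}), the functions $u_2,\dots,u_n$ are constant on $\wt R$. Since $\pi$ acts freely on $\wt V_3$, the stabilizer of $\wt R$ is trivial, and $\wt R\to R$ is a homeomorphism. Choosing one such lift for each region, we deduce from (\ref{eq:corners}) and Lemma \ref{lem:stokes} that
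$$z=\sum_RI(\partial\wt R)\otimes u_2(\wt R)\otimes\dots\otimes u_n(\wt R).$$
Consequently
\begin{equation}\label{eq:circles}
\|z\|_1\le\sum_C\|I(C)\|_1,
\end{equation}
where $C$ runs over the boundary circles of all regions, each identified with its chosen lift.

\medskip
\noindent\emph{Step 2: the contribution of one circle.}
The circle $C$ is made of pieces of $\Phi$ and of $\partial P$. It passes between $\partial_2P$ and $\partial_nP$ exactly along its mixed arcs, so it contains an even number $2k(C)$ of them.

Suppose $k(C)=0$. Then $C$ misses $\partial_2P$ or $\partial_nP$. In the first case it misses $W_1$. In the second case it misses $W_0$, so $u_0$ is constant along it and the sum telescopes. Either way $I(C)=0$.

Suppose $k=k(C)\ge1$. The mixed arcs cut $C$ into $k$ stretches missing $\partial_nP$, alternating with $k$ stretches missing $\partial_2P$. On the $i$-th stretch of the first kind, $u_0$ has a constant value $a_i$, while $u_1$ passes from a value $b_{i-1}$ to a value $b_i$. The rest of $C$ misses $W_1$. Hence
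$$I(C)=\sum_{i=1}^ka_i\otimes(b_i-b_{i-1}),\qquad b_0=b_k .$$
This vanishes if $k=1$, and it has norm at most $2k$ in general. By (\ref{eq:circles}),
\begin{equation}\label{eq:k}
\|z\|_1\le\sum_{k(C)\ge2}2k(C).
\end{equation}

\medskip
\noindent\emph{Step 3: the Euler characteristic count.}
If $W_2^*$ or $W_n^*$ is empty, there are no mixed arcs, and $z=0$. So assume that both are non-empty. Then every component of $P$ has non-empty boundary.

No component of $P$ is a disk. Indeed, suppose that a disk component $P_0$ has its boundary in $\partial_2P$. Then $P_0$ is a component of the complement of the neighbourhood of $W_2^*$. This complement is connected, because $F\setminus W_2$ is connected and dense in $F\setminus W_2^*$. So it equals $P_0$. But it contains $W_n^*$, which is non-empty and disjoint from $P$, a contradiction. The same argument applies to $\partial_nP$.

Now cut $P$ along all mixed arcs. For each resulting piece $P'$, let $\mu(P')$ be the number of copies of mixed arcs in its boundary. This number is even, and
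$$\chi(P)=\sum_{P'}\Big(\chi(P')-\tfrac12\mu(P')\Big).$$
If $\mu(P')=0$, then $P'$ is a component of $P$, and its term is non-positive. If $\mu(P')\ge2$, its term is at most $1-\mu(P')/2$. This is zero when $\mu(P')=2$, and at most $-\mu(P')/4$ when $\mu(P')\ge4$. Together with (\ref{eq:chiP}), we obtain
$$\sum_{\mu(P')\ge4}\mu(P')\le-4\chi(P)\le8(\rho-1).$$

Each region lies in a single piece $P'$. The numbers $2k(C)$, summed over the boundary circles of the regions in $P'$, add up to at most $\mu(P')$. In particular, a circle with $k(C)\ge2$ can occur only in a piece with $\mu(P')\ge4$. The statement now follows from (\ref{eq:k}).\qed

\noindent\emph{Proof of Theorem \ref{thm:estimates}.}
Part (a) is Proposition \ref{prop:spine}. For (b), order the vertices of each simplex of $X$ by their colors. The map $X\to B\pi$ then sends $z$ to a singular cycle representing the image of $[M]$. By Proposition \ref{prop:norm}, this cycle has norm at most $8(g-1)$.

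If $M$ is orientable, Gromov's mapping theorem \cite{Gromov} states that $\|M\|$ equals the $\ell^1$-seminorm of the image of $[M]$ in $H_n(B\pi;\mathbb R)$. If $M$ is non-orientable, $\|M\|$ is by definition half the simplicial volume of its orientation cover. We then apply the same theorem to the lifted cycle, whose norm is twice as large.\qed

\begin{example}{\em
The constant in Proposition \ref{prop:norm} is optimal. The quotient of the boundary of the $5$-dimensional cross-polytope by the antipodal map gives a crystallization of $\mathbb{RP}^4$ with $16$ vertices. All its bicolored cycles have length four, so (\ref{eq:genus}) gives $\rho=3$. Distinct simplices of the cross-polytope have distinct vertex sets, so nothing cancels in (\ref{eq:z}). Thus $\|z\|_1=16=8(\rho-1)$.}
\end{example}

\begin{corollary}\label{cor:aspherical}
Let $n\ge4$. The closed aspherical PL $n$-manifolds of regular genus at most $g$ fall into finitely many homotopy types. If $M$ is a closed hyperbolic $n$-manifold, then
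$$\mathcal G(M)\ge1+\frac{\mathrm{vol}(M)}{8v_n},$$
where $v_n$ is the volume of the regular ideal hyperbolic $n$-simplex.
\end{corollary}

\dimo An aspherical manifold is determined up to homotopy by its fundamental group, so the first claim follows from Proposition \ref{prop:models}. The second follows from Theorem \ref{thm:estimates}(b) and the Gromov--Thurston formula $\|M\|=\mathrm{vol}(M)/v_n$ \cite{Gromov}.\qed

\section{From gems to stable equivalence classes}\label{s:stable}

In this section $n=4$. Every PL $4$-manifold has a compatible smooth structure, unique up to diffeomorphism, so we may work smoothly.

We recall the description of the \emph{normal $1$-type} of $M$ (see \cite{Kreck,Teichner}). Let $c:M\to B\pi$ classify the universal cover, and let $\nu:M\to BO$ be the stable normal bundle. Then $w_1(\nu)=c^*w$. If the universal cover is spin, there is also a unique class $w'\in H^2(B\pi;\Z_2)$ with $w_2(\nu)=c^*w'$. In this case let $B$ be the homotopy pullback of
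$$B\pi\xrightarrow{(w,w')}K(\Z_2,1)\times K(\Z_2,2)\xleftarrow{(w_1,w_2)}BO .$$
If the universal cover is not spin, define $B$ in the same way, omitting $w'$, $w_2$ and the factor $K(\Z_2,2)$. The normal $1$-type is the fibration $B\to BO$. The projection $B\to B\pi$ has fiber $BSpin$ in the first case and $BSO$ in the second. The pair $(c,\nu)$ lifts to a $2$-connected map $M\to B$, called a \emph{normal $1$-smoothing}, which defines a class in the bordism group $\Omega_4(B)$.

\begin{theorem}\label{thm:kreck}{\em(\cite[Theorem C]{Kreck})}
Let $M$ and $M'$ be closed smooth $4$-manifolds with the same Euler characteristic and the same normal $1$-type $B$. If they admit normal $1$-smoothings representing the same element of $\Omega_4(B)$, then they are stably equivalent.
\end{theorem}

The group $\Omega_4(B)$ need not be finitely generated, even though $\pi$ is finitely presented. This is why the finite complex $X$ is needed below, in addition to the estimate of the fundamental class.

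\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
We divide the manifolds with $\mathcal G(M)\le g$ into finitely many families, and treat one family at a time.

By Proposition \ref{prop:models}, we may fix the model $(\pi,\wt X)$ and a classifying map $X\to B\pi$. Each $M$ then comes with a map $f:M\to X$, and we take $c$ to be the composite $M\to X\to B\pi$. Since $\pi$ is finitely presented, $H^1(B\pi;\Z_2)$ and $H^2(B\pi;\Z_2)$ are finite. So we may also fix the normal $1$-type $B$. By Corollary \ref{cor:torsion}, we may fix $\chi(M)$ as well.

Let $B_X\to X$ be the pullback of $B\to B\pi$, regarded as a space over $BO$ through $B$. Since $c$ factors through $f$, a normal $1$-smoothing of $M$ lifts to $B_X$. Its class in $\Omega_4(B)$ is therefore the image of a class $\beta(M)\in\Omega_4(B_X)$. Consider the homomorphism
$$\Theta:\Omega_4(B_X)\longrightarrow H_4(X;\Z^w)\oplus\Z .$$
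Its first component is the image of the fundamental class. Its second component is the signature if $w$ is trivial, and zero otherwise.

We claim that $\Theta$ has finite kernel. The complex $X$ is finite, and the fiber of $B_X\to X$ has finitely generated homology in each degree. So the same holds for $H_*(B_X;\Z^w)$, which is the homology of the Thom spectrum. By Serre's finiteness theorem, $\Omega_4(B_X)$ is finitely generated and
$$\Omega_4(B_X)\otimes\Q\cong H_4(B_X;\Q^w).$$
In degrees at most four, the rational homology of the fiber is $\Q$ in degrees $0$ and $4$, and zero otherwise. In degree four it is detected by the Pontryagin class $p_1$, which is defined on all of $B_X$. Hence $\pi_1(X)$ acts trivially on it, and the Serre spectral sequence gives an exact sequence
$$H_0(X;\Q^w)\longrightarrow H_4(B_X;\Q^w)\longrightarrow H_4(X;\Q^w).$$
If $w$ is non-trivial, the first group vanishes. If $w$ is trivial, its image is detected by $p_1$, hence by the signature. So $\Theta\otimes\Q$ is injective, and the claim follows.

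The first component of $\Theta(\beta(M))$ is the class of $\pm z$. By Proposition \ref{prop:norm}, $z$ is an integral cycle of norm at most $8g$ in the finite complex $X$, so there are finitely many possibilities for it. The second component has absolute value at most $b_2(M)\le g$, by Corollary \ref{cor:torsion}.

Therefore $\beta(M)$ takes finitely many values, and so does the class of $M$ in $\Omega_4(B)$. By Theorem \ref{thm:kreck}, two manifolds of the family with the same class are stably equivalent.\qed

\begin{corollary}\label{cor:finite}
For every $g$, the closed orientable PL $4$-manifolds with finite fundamental group and regular genus at most $g$ fall into finitely many homeomorphism types.
\end{corollary}

\dimo By Proposition \ref{prop:models} and Corollary \ref{cor:torsion}, finitely many groups and Euler characteristics occur. Hambleton and Kreck \cite{Hambleton-Kreck} proved that there are finitely many homeomorphism types of closed oriented $4$-manifolds with a given finite fundamental group and a given Euler characteristic.\qed

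Markov's construction \cite{Markov} shows that stable equivalence of closed $4$-manifolds is undecidable. This difficulty disappears when the regular genus is bounded.

\begin{corollary}
For every $g$ there is an algorithm which, given gems of two closed $4$-manifolds of regular genus at most $g$, decides whether these manifolds are stably equivalent.
\end{corollary}

\dimo By Theorem \ref{thm:main}, we can fix a finite list containing one triangulated representative of each stable equivalence class that occurs. PL-homeomorphic closed triangulated manifolds are related by bistellar moves \cite{Pachner}. Given an input manifold, enumerate all choices of a member of the list, a number of stabilizations, and a sequence of moves between the two stabilized triangulations. This search terminates and identifies the class of the input. It remains to compare the two answers.\qed

We can now compare the regular genus with the trisection genus.

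\medskip
\noindent\emph{Proof of Corollary \ref{cor:no-converse}.}
Let $L^\circ$ be a punctured lens space with fundamental group $\Z_p$, and let $M=\partial(L^\circ\times\mathbb D^2)$ be its spin. Then $H_1(M;\Z)\cong\Z_p$, and Meier \cite{Meier} proved that $M$ has a trisection of genus three. Corollary \ref{cor:torsion} gives $p\le4^{\mathcal G(M)}$.\qed

\begin{example}{\em
The logarithmic rate in Corollary \ref{cor:no-converse} is the true one for infinitely many $p$. If $q<p$ are consecutive Fibonacci numbers, then $L(p,q)$ has a layered triangulation with $O(\log p)$ tetrahedra \cite{Jaco-Rubinstein}. Hence its spin $M$ has a triangulation with $O(\log p)$ simplices. The dual graph of the barycentric subdivision is a gem of $M$ with $O(\log p)$ vertices, and (\ref{eq:genus}) gives $\mathcal G(M)=O(\log p)$.}
\end{example}

\begin{remark}\label{rem:limits}{\em
Theorem \ref{thm:main} does not separate the manifolds within a stable equivalence class. In particular, it gives no information on exotic structures in the simply connected case, where it reduces to the bound on $b_2$ and Wall's theorem \cite{Wall}. The arguments above do not bound the number of stabilizations. Nor do they decide whether Corollary \ref{cor:finite} extends to infinite fundamental groups. For $n\ge5$, they control the $(n-2)$-skeleton and the fundamental class in group homology, but not the whole homotopy type.}
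\end{remark}

\end{document}
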